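\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hilb}{\textnormal{Hilb}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}

\numberwithin{equation}{section}

\title{Smoothable Gorenstein points via self-associated sets and the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over a field $K$ with $\mathrm{char}(K)\neq 2,3$, we give a short proof, with no machine computation, of the theorem of Bertone, Cioffi and Roggero that local Gorenstein $K$-algebras with Hilbert function $(1,7,7,1)$ are smoothable. The problem is reduced to finding $16$ self-associated points of $\PP^7$ such that no cubic is singular at all of them. The coordinate points and the rows of the Hadamard matrix of order $8$ have this property, because the incidence matrix of the Fano plane is invertible in $K$. A separate short argument recovers the existence of five irreducible components of $\hilb^7_{16}$.
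\end{abstract}

{\let\thefootnote\relax\footnotetext{{\it Keywords:} Gorenstein algebra, Hilbert scheme, smoothability, self-associated points; {\it MSC 2020:} 13H10, 14C05, 14N07.}}

\section*{Introduction}

The subject of this paper is the smoothability of Gorenstein points of length $16$ and embedding dimension $7$. We give elementary proofs of the following results, over any field $K$ with $\mathrm{char}(K)\neq 2,3$.
\begin{itemize}
\item[(i)] All local Gorenstein $K$-algebras whose Hilbert function is $(1,7,7,1)$ are smoothable (Theorem \ref{th:main}).
\item[(ii)] The number of irreducible components of $\hilb^7_{16}$ is at least five (Theorem \ref{th:five}).
\end{itemize}
Both are due to \citet{BCR}, who work over infinite fields. The first is their main theorem, and the second is a byproduct of their computations.

Our approach to (i) is to write a general cubic in $7$ variables as a sum of $16$ cubes of linear forms in $8$ variables. Such an expression determines $16$ points of $\mathbb A^7$, and shrinking these points to the origin produces the apolar algebra of the cubic. The expression exists as soon as one suitable configuration of points exists. For the configuration we choose, symmetry reduces the verification to seven linear equations with coefficients $0$ and $1$.

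Let $\hilb^n_d$ be the Hilbert scheme of subschemes of length $d$ of $\PP^n_K$. The smooth subschemes form an open subset, whose closure is the {\em smoothable component} $\mathcal R^n_d$, and the subschemes parameterized by $\mathcal R^n_d$ are called {\em smoothable}. This property does not depend on the embedding \citep[Theorem 1.1]{BJ}, so we may speak of smoothable algebras. A finite local $K$-algebra $(A,\mm)$ is {\em Gorenstein} when its socle $(0:_A\mm)$ has dimension $1$ over $K$; in particular its residue field is $K$. Its Hilbert function is the sequence of the numbers $\dim_K\mm^i/\mm^{i+1}$.

Gorenstein algebras with Hilbert function $(1,n,n,1)$ are smoothable for $n\leq 5$ (see \citep{CJN}). In characteristic $0$, the general one is not smoothable for $n=6$ and for $n\geq 8$ (see \citep{IE}, \citep[Lemma 6.21]{IK} and \citep{Sz}). For $n=7$, the proof in \citep{BCR} exhibits a one-parameter family of ideals with $32$ generators, found by means of marked bases. It then applies the smoothability of Gorenstein schemes of length at most $9$ \citep{CN}, and checks by computer that a tangent space to $\hilb^7_{16}$ has dimension $112$. We know of no other proof, and recent work still relies on this one (e.g.~\citep[Proposition 4.24]{Os}). Our proof of (i) needs no explicit deformation, no tangent space to a Hilbert scheme and no smoothability result in smaller length.

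The tools we use are classical. For self-associated sets, their relation with Gorenstein rings and their construction from two orthogonal bases we refer to \citep{EP}. Limits under dilation are a standard source of smoothable algebras \citep{CEVV}; in \citep{JKK} they are applied to ten arithmetically Gorenstein points of $\PP^4$. The inverse system of an Artinian reduction of such a set is expressed through the coordinates of its points in \citep{To}. The differential computed in Proposition \ref{prop:criterion} is the one of Terracini's lemma, and the symmetries in Lemma \ref{lemma:cubics} are those of the finite Heisenberg group. As far as we know, what is new is the criterion of Proposition \ref{prop:criterion} and its verification for $n=7$.

Section \ref{sec:background} collects the background. In Section \ref{sec:criterion} we prove the criterion, and in Section \ref{sec:main} we deduce (i). Section \ref{sec:components} contains the proof of (ii) and is independent of the others.

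\section{Background: apolarity and limits under dilation}\label{sec:background}

In this section we fix the notation and recall some known facts. {\em Here $K$ is algebraically closed and $\mathrm{char}(K)\neq 2$.}

Let $R=K[x_1,\dots,x_n]$ and $S=R[x_0]$. We write $R_d$ for the space of forms of degree $d$, $R_{\leq d}$ for the space of polynomials of degree at most $d$, and $V^*$ for the dual of a vector space $V$. A functional $F\in R_3^*$ is always extended by zero on $R_d$ for $d\neq 3$. In this way, $R_3^*$ is the linear subspace of $(R_{\leq 3})^*$ consisting of the functionals that vanish on $R_{\leq 2}$. We set
\[
\Ann(F):=\{g\in R \mid F(gh)=0 \text{ for all } h\in R\},\qquad A_F:=R/\Ann(F).
\]
The ideal $\Ann(F)$ is homogeneous and contains $R_d$ for $d\geq 4$. For $d\leq 3$, its part of degree $d$ is the kernel of the map $R_d\to R_{3-d}^*$ induced by $F$, and the maps for $d$ and $3-d$ are transposes of each other.

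Let $U\subset R_3^*$ be the open subset where $R_1\to R_2^*$ is injective. On $U$ the four maps have constant ranks $1,n,n,1$. Hence the algebras $A_F$ form a flat family over $U$ and define a morphism
\begin{equation}\label{eq:morphism}
U\longrightarrow \hilb^n_{2n+2},\qquad F\longmapsto \mathrm{Spec}(A_F).
\end{equation}

The next lemma is due to \citet{ER} in characteristic $0$; see also \citep{J17}. We include a proof.

\begin{lemma}\label{lemma:graded}
A local Gorenstein $K$-algebra $(A,\mm)$ with Hilbert function $(1,n,n,1)$ is isomorphic to $A_F$ for some $F\in U$.
\end{lemma}

\begin{proof}
The socle of $A$ is $\mm^3$; let $s$ generate it. Choose a linear map $\lambda\colon A\to K$ with $\lambda(1)=0$ and $\lambda(s)=1$. Every non-zero ideal contains $s$, so the bilinear form $(a,b)\mapsto\lambda(ab)$ is non-degenerate.

Let $u_1,\dots,u_n$ generate $\mm$. The pairing $\mm/\mm^2\times\mm^2/\mm^3\to Ks$ is perfect, because both spaces have dimension $n$ and $(0:_A\mm)=\mm^3$. So there are $w_1,\dots,w_n\in\mm^2$ with $u_iw_j=\delta_{ij}s$. Put
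\[
u_i':=u_i-\tfrac12\sum_j\lambda(u_iu_j)\,w_j-\epsilon_is,
\]
where $\epsilon_i\in K$ is chosen so that $\lambda(u_i')=0$. As $\mm^4=0$, we have $u_i'u_j'=u_iu_j-\lambda(u_iu_j)s$, hence $\lambda(u_i'u_j')=0$. Let $\pi\colon R\to A$ be the surjection with $\pi(x_i)=u_i'$. Then $F:=\lambda\circ\pi$ vanishes on $R_d$ for every $d\neq 3$, and $\ker\pi=\Ann(F)$ by non-degeneracy. This kernel contains no non-zero linear form, so $F\in U$.
\end{proof}

Finally, let $\Gamma\subset\mathbb A^n$ be a finite set with ideal $I\subset R$, and let $I^{\mathrm{top}}$ be the ideal generated by the forms of highest degree of the elements of $I$. Then $I^{\mathrm{top}}$ defines the flat limit of the sets $t\Gamma$ for $t\to 0$; this is the degeneration to the initial ideal for the weight $(1,\dots,1)$ \citep[Theorem 15.17]{Ei}. In particular, {\em $R/I^{\mathrm{top}}$ is smoothable of length $|\Gamma|$}.

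\section{Gorenstein points and self-associated sets}\label{sec:criterion}

In this section we show that a single configuration of $2n+2$ points can certify the smoothability of all the algebras $A_F$. {\em The field $K$ is as in Section \ref{sec:background}.}

Consider the following polynomial map between affine spaces:
\[
\Phi\colon (K\times K^n)^{2n+2}\longrightarrow (R_{\leq 3})^*,\qquad
(a_i,p_i)_i\longmapsto\Bigl(g\mapsto\sum_{i=1}^{2n+2}a_i\,g(p_i)\Bigr).
\]

\begin{lemma}\label{lemma:limit}
If $F\in U$ belongs to the image of $\Phi$, then $A_F$ is smoothable.
\end{lemma}

\begin{proof}
Let $F=\Phi((a_i,p_i)_i)$ and let $I$ be the ideal of $\{p_1,\dots,p_{2n+2}\}$. Take $g\in I$ of degree $d$, with form of highest degree $g_d$. If $d\geq 4$, then $g_d\in\Ann(F)$. If $d\leq 3$ the same is true, because $F$ vanishes on $R_{\leq 2}$ and so, for every $h\in R_{3-d}$,
\[
F(g_dh)=F(gh)=\sum_i a_i\,g(p_i)h(p_i)=0.
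\]
Thus $I^{\mathrm{top}}\subseteq\Ann(F)$. The first ideal has colength at most $2n+2$ and the second has colength $2n+2$. Hence they are equal, and $A_F=R/I^{\mathrm{top}}$ is smoothable.
\end{proof}

\begin{proposition}\label{prop:criterion}
Assume that there are non-zero vectors $v_1,\dots,v_{2n+2}\in K^{n+1}$ and non-zero scalars $c_1,\dots,c_{2n+2}$ such that:
\begin{itemize}
\item[(a)] $\sum_i c_i\,q(v_i)=0$ for every $q\in S_2$;
\item[(b)] the only $f\in S_3$ whose gradient vanishes at all the $v_i$ is $f=0$.
\end{itemize}
Then all local Gorenstein $K$-algebras with Hilbert function $(1,n,n,1)$ are smoothable.
\end{proposition}

\begin{proof}
After a linear change of coordinates, $x_0$ vanishes at none of the $v_i$. Rescaling the $v_i$, and the $c_i$ accordingly, we may assume $v_i=(1,p_i)$ with $p_i\in K^n$. Let $z:=(c_i,p_i)_i$. Condition (a) says that $\Phi(z)$ vanishes on $R_{\leq 2}$, that is $\Phi(z)\in R_3^*$.

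The image of the differential of $\Phi$ at $z$ is spanned by the functionals
\[
g\mapsto g(p_i),\qquad g\mapsto c_i\,\frac{\partial g}{\partial x_j}(p_i)\qquad (1\leq i\leq 2n+2,\ 1\leq j\leq n).
\]
Suppose that they all vanish on $g\in R_{\leq 3}$, and let $f:=x_0^3\,g(x_1/x_0,\dots,x_n/x_0)$. Then $f$ and its derivatives with respect to $x_1,\dots,x_n$ vanish at every $v_i$. By Euler's formula so does $\partial f/\partial x_0$, and (b) gives $g=0$. Therefore the differential is surjective. So $\Phi$ is smooth, hence open, on a neighborhood of $z$, and its image contains a Zariski open neighborhood $\Omega$ of $\Phi(z)$ in $(R_{\leq 3})^*$.

The open subset $\Omega\cap R_3^*$ of $R_3^*$ contains $\Phi(z)$, so it is dense in $R_3^*$. Hence $\Omega\cap U$ is dense in $U$. By Lemma \ref{lemma:limit}, the morphism \eqref{eq:morphism} sends $\Omega\cap U$ into the closed set $\mathcal R^n_{2n+2}$, so it sends the whole of $U$ there. Lemma \ref{lemma:graded} completes the proof.
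\end{proof}

\begin{remark}
For points spanning $\PP^n$, condition (a) is the classical condition of being {\em self-associated}. Applied to the derivatives of a cubic, it gives $n+1$ relations among the $(2n+2)(n+1)$ linear conditions in (b). So (a) and (b) can hold together only if $(2n+1)(n+1)\geq\binom{n+3}{3}$, that is $n\leq 7$. For $n=7$ both sides are equal to $120$.
\end{remark}

\section{Gorenstein points of type $(1,7,7,1)$ lie on the smoothable component}\label{sec:main}

In this section we check the hypotheses of Proposition \ref{prop:criterion} for $n=7$. {\em Here $K$ is any field with $\mathrm{char}(K)\neq 2,3$.}

We index the eight variables of $S$ by the elements of $G:=\mathbb F_2^3$, and denote by $a\cdot b$ the standard bilinear form on $G$. Our sixteen vectors of $K^8$ are the coordinate vectors and the rows of Sylvester's Hadamard matrix:
\[
e_b:=(\delta_{ab})_{a\in G},\qquad h_b:=\bigl((-1)^{a\cdot b}\bigr)_{a\in G}\qquad (b\in G).
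\]

\begin{lemma}\label{lemma:quadrics}
For every $q\in S_2$ we have $\sum_{b\in G}q(h_b)-8\sum_{b\in G}q(e_b)=0$.
\end{lemma}

\begin{proof}
For $q=x_ax_{a'}$, the first sum is $\sum_b(-1)^{(a+a')\cdot b}=8\delta_{aa'}$ and the second is $\delta_{aa'}$.
\end{proof}

Recall that the Fano plane has the seven non-zero elements of $G$ as points, and the seven triples of distinct elements with sum zero as lines. Every point is on three lines, and two distinct lines have exactly one point in common.

\begin{lemma}\label{lemma:cubics}
If the gradient of $f\in S_3$ vanishes at $e_b$ and $h_b$ for every $b\in G$, then $f=0$.
\end{lemma}

\begin{proof}
Let $W$ be the vector space of such cubics. The substitutions
\[
\sigma_b\colon x_a\mapsto(-1)^{a\cdot b}x_a,\qquad \tau_b\colon x_a\mapsto x_{a+b}\qquad(b\in G)
\]
permute the sixteen vectors up to sign, so they preserve $W$. Give the term $x_ax_{a'}x_{a''}$ the {\em weight} $a+a'+a''\in G$. If $f\in W$, its part of weight $w$ equals $\frac18\sum_b(-1)^{w\cdot b}\sigma_b(f)$, so it lies in $W$ too. Moreover, $\tau_w$ carries this part to a cubic of weight $w+3w=0$. Hence it is enough to prove that every $f\in W$ of weight $0$ is zero.

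Since its gradient vanishes at every $e_a$, the cubic $f$ contains no term $x_a^3$ or $x_a^2x_{a'}$. Three distinct elements of $G$ with sum zero are all non-zero and form a line of the Fano plane. Thus
\[
f=\sum_{L}\gamma_L\prod_{a\in L}x_a\qquad(\gamma_L\in K),
\]
where $L$ runs over the seven lines. The vanishing of the gradient at $h_0=(1,\dots,1)$ gives
\[
\sum_{L\ni a}\gamma_L=0\qquad\text{for every } a\in G\setminus\{0\}.
\]
Let $\gamma:=\sum_L\gamma_L$. Adding all seven equations we get $3\gamma=0$. Adding the three equations of the points of a line $L$ we get $2\gamma_L+\gamma=0$. As $\mathrm{char}(K)\neq 2,3$, every $\gamma_L$ is zero.
\end{proof}

\begin{theorem}\label{th:main}
Let $K$ be a field with $\mathrm{char}(K)\neq 2,3$, and let $A$ be a local Gorenstein $K$-algebra with Hilbert function $(1,7,7,1)$. Then $A$ is smoothable.
\end{theorem}

\begin{proof}
If $K$ is algebraically closed, Proposition \ref{prop:criterion} applies: Lemma \ref{lemma:quadrics} is condition (a), with scalars $1$ and $-8$, and Lemma \ref{lemma:cubics} is condition (b).

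In general, let $\bar K$ be an algebraic closure of $K$. The algebra $A\otimes_K\bar K$ is local and Gorenstein with the same Hilbert function, so it is smoothable. The projection from the Hilbert scheme over $\bar K$ to the one over $K$ sends the locus of smooth subschemes into the locus of smooth subschemes, and therefore does the same for their closures. Hence every point defined by $A$ lies on the smoothable component.
\end{proof}

\section{Five irreducible components of $\hilb^7_{16}$}\label{sec:components}

In this section we find five components of $\hilb^7_{16}$ with different dimensions. The set of the dimensions of the components does not change under field extension, so {\em we may take $K$ algebraically closed; its characteristic plays no role}.

For $k\in\{2,3\}$, let
\[
P:=K[x_1,\dots,x_k,y_1,\dots,y_k],\qquad q:=\sum_i x_iy_i,
\]
\[
J:=(x_1,\dots,x_k)^2+(y_1,\dots,y_k)^2+(q).
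\]
The algebra $B:=P/J$ has Hilbert function $(1,2k,k^2-1)$ and length $d_k:=k(k+2)$, and $\dim J_2=k^2+k+1$. For $k=2$ this is the example used in \citep{CEVV} for the component discovered by \citet{IE}. Both the shape of $J$ and the computation below are modeled on the frames of \citet{J20}.

\begin{lemma}\label{lemma:tangent}
$\dim_K\Hom_P(J,B)\leq 2k+(k^2+k+1)(k^2-1)$.
\end{lemma}

\begin{proof}
As $J$ is generated by quadrics, $\Hom_P(J,B)$ lives in degrees $0,-1,-2$, and its part of degree $0$ has dimension at most $\dim J_2\cdot\dim B_2$. Every homomorphism $\varphi$ satisfies
\begin{equation}\label{eq:syz}
x_j\varphi(x_i^2)=x_i\varphi(x_ix_j)\quad(i\neq j),\qquad x_j\varphi(q)=\sum_i y_i\varphi(x_ix_j),
\end{equation}
and the same relations with $x$ and $y$ exchanged. If $\varphi$ has degree $-2$, these are linear relations among the variables, so $\varphi=0$.

Let $\varphi$ have degree $-1$. The $2k$ partial derivatives induce homomorphisms $J\to B$ of degree $-1$, and their values on $q$ form a basis of $B_1$. So it suffices to show that $\varphi(q)=0$ implies $\varphi=0$. Let $X$ and $Y$ be the spans of the $x_i$ and of the $y_i$, so that $B_2=(X\otimes Y)/Kq$. Write $\varphi(x_ix_j)=\alpha_{ij}+\beta_{ij}$ with $\alpha_{ij}\in X$ and $\beta_{ij}\in Y$.

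The second relation in \eqref{eq:syz} gives $\sum_i\alpha_{ij}y_i=\mu_jq$ in $X\otimes Y$ for some $\mu_j\in K$, that is $\alpha_{ij}=\mu_jx_i$. Since $\alpha_{ij}=\alpha_{ji}$, all the $\mu_j$ vanish. For $i\neq j$, the first relation gives $x_j\beta_{ii}-x_i\beta_{ij}=\nu_{ij}q$ for some $\nu_{ij}\in K$, whence $\beta_{ii}=\nu_{ij}y_j$ and $\beta_{ij}=-\nu_{ij}y_i$. Since $\beta_{ij}=\beta_{ji}$, all the $\nu_{ij}$ vanish. Thus $\varphi(x_ix_j)=0$ for all $i,j$, and by symmetry $\varphi(y_iy_j)=0$.
\end{proof}

Let $Z_k:=\mathrm{Spec}(B)\subset\mathbb A^{2k}\subset\mathbb A^7$, where $\mathbb A^{2k}$ is defined by the vanishing of the remaining coordinates $z_1,\dots,z_{7-2k}$.

\begin{proposition}\label{prop:smooth}
The scheme $\hilb^7_8$ is smooth of dimension $49$ at $Z_2$, and $\hilb^7_{15}$ is smooth of dimension $125$ at $Z_3$. The components through these points parameterize schemes supported at one point.
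\end{proposition}

\begin{proof}
A tangent vector at $Z_k$ is a homomorphism from the ideal of $Z_k$ to $B$. It is determined by its restriction to $J$ and by its values on the $z_l$. By Lemma \ref{lemma:tangent}, the tangent space has dimension at most
\[
N_k:=2k+(k^2+k+1)(k^2-1)+(7-2k)d_k,\qquad N_2=49,\quad N_3=125.
\]
On the other hand, choose a subspace $Q\subset P_2$ of codimension $k^2-1$, and $7-2k$ elements $b_l$ of the algebra $B_Q:=P/(Q+P_{\geq 3})$, which has length $d_k$. Embed $\mathrm{Spec}(B_Q)$ in $\mathbb A^7$ by $z_l\mapsto b_l$, and translate it by a vector of $\mathbb A^{2k}$. These choices form an irreducible variety of dimension $N_k$, namely a vector bundle over a Grassmannian. Different choices give different subschemes, because the projection to $\mathbb A^{2k}$ recovers the translation and $Q$, and the functions $z_l$ then recover the $b_l$. This family contains $Z_k$. So $Z_k$ is a smooth point, and the component through it is the closure of the family.
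\end{proof}

\begin{theorem}\label{th:five}
The scheme $\hilb^7_{16}$ has irreducible components of dimensions $98$, $105$, $112$ and $132$, and one of dimension at least $160$.
\end{theorem}

\begin{proof}
At a disjoint union, the Hilbert scheme is \'etale locally the product of the Hilbert schemes of the parts. Consider the following disjoint unions: two translates of $Z_2$; the scheme $Z_2$ and eight points; sixteen points; the scheme $Z_3$ and one point. By Proposition \ref{prop:smooth}, they are smooth points at which $\hilb^7_{16}$ has dimension, respectively,
\[
49+49=98,\qquad 49+8\cdot 7=105,\qquad 16\cdot 7=112,\qquad 125+7=132.
\]
Finally, let $R=K[x_1,\dots,x_7]$. The ideals $Q+R_{\geq 3}$, where $Q$ has codimension $8$ in the $28$-dimensional space $R_2$, have colength $16$ and form a Grassmannian of dimension $8\cdot 20=160$.
\end{proof}

\begin{remark}
The components found in \citep{BCR} have dimensions $98$, $105$, $112$, $161$ and a dimension between $150$ and $153$, and are shown there to share a strongly stable point. Theorem \ref{th:five} obtains the bound of five from a partly different list, and does not address this finer description.
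\end{remark}

\begin{thebibliography}{99}

\bibitem[Bertone et~al.(2022)]{BCR}
C.~Bertone, F.~Cioffi and M.~Roggero, Smoothable Gorenstein points via marked schemes and double-generic initial ideals, {\em Exp. Math.} 31 (2022); arXiv:1712.06392.

\bibitem[Buczy\'nski and Jelisiejew(2017)]{BJ}
J.~Buczy\'nski and J.~Jelisiejew, Finite schemes and secant varieties over arbitrary characteristic, {\em Differential Geom. Appl.} 55 (2017), 13--67.

\bibitem[Cartwright et~al.(2009)]{CEVV}
D.~A.~Cartwright, D.~Erman, M.~Velasco and B.~Viray, Hilbert schemes of 8 points, {\em Algebra Number Theory} 3 (2009), 763--795.

\bibitem[Casnati et~al.(2015)]{CJN}
G.~Casnati, J.~Jelisiejew and R.~Notari, Irreducibility of the Gorenstein loci of Hilbert schemes via ray families, {\em Algebra Number Theory} 9 (2015), 1525--1570.

\bibitem[Casnati and Notari(2009)]{CN}
G.~Casnati and R.~Notari, On the Gorenstein locus of some punctual Hilbert schemes, {\em J. Pure Appl. Algebra} 213 (2009), 2055--2074.

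\bibitem[Eisenbud(1995)]{Ei}
D.~Eisenbud, {\em Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Eisenbud and Popescu(2000)]{EP}
D.~Eisenbud and S.~Popescu, The projective geometry of the Gale transform, {\em J. Algebra} 230 (2000), 127--173.

\bibitem[Elias and Rossi(2012)]{ER}
J.~Elias and M.~E.~Rossi, Isomorphism classes of short Gorenstein local rings via Macaulay's inverse system, {\em Trans. Amer. Math. Soc.} 364 (2012), 4589--4604.

\bibitem[Iarrobino and Emsalem(1978)]{IE}
A.~Iarrobino and J.~Emsalem, Some zero-dimensional generic singularities; finite algebras having small tangent space, {\em Compositio Math.} 36 (1978), 145--188.

\bibitem[Iarrobino and Kanev(1999)]{IK}
A.~Iarrobino and V.~Kanev, {\em Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics 1721, Springer, 1999.

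\bibitem[Jelisiejew(2017)]{J17}
J.~Jelisiejew, Classifying local Artinian Gorenstein algebras, {\em Collect. Math.} 68 (2017), 101--127.

\bibitem[Jelisiejew(2020)]{J20}
J.~Jelisiejew, Pathologies on the Hilbert scheme of points, {\em Invent. Math.} 220 (2020), 581--610.

\bibitem[Jelisiejew et~al.(2018)]{JKK}
J.~Jelisiejew, G.~Kapustka and M.~Kapustka, Smoothable zero dimensional schemes and special projections of algebraic varieties, arXiv:1807.10373.

\bibitem[Oszer(2026)]{Os}
P.~Oszer, Deformations of the connected sum of Gorenstein algebras, arXiv:2601.03179.

\bibitem[Szafarczyk(2022)]{Sz}
R.~Szafarczyk, New elementary components of the Gorenstein locus of the Hilbert scheme of points, arXiv:2206.03732.

\bibitem[Tohaneanu(2012)]{To}
S.~O.~Tohaneanu, Finding inverse systems from coordinates, arXiv:1211.6355.

\end{thebibliography}

\end{document}
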